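# A short proof that every strongly real class of a Coxeter group contains an element of excess zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Rowley proved that, in any Coxeter group, a product of two self-inverse elements is conjugate to such a product in which the lengths add. We prove this by a single minimisation, using only the exchange condition.

## 1. The theorem and earlier work

Let $(W,S)$ be a Coxeter system with length function $\ell$. Neither $W$ nor $S$ is assumed finite. An element $w$ is *strongly real* if $w=xy$ with $x^2=y^2=1$, where $x$ or $y$ may be the identity. Its *excess* is

$$e(w)=\min\{\ell(x)+\ell(y)-\ell(w)\;:\;w=xy,\ x^2=y^2=1\}.$$

Hart and Rowley [3, Theorem 1.1] proved that every strongly real element is conjugate to an element of excess zero. Their argument had a gap for infinite groups, which they closed in [4]. The corrected proof is the only one I know that covers all Coxeter groups; see [2] for a recent account of the subject. For finite $W$ they also showed that the conjugate can be chosen of minimal length in its class [5], or of maximal length [6]. The proof in [5] uses the classification and computer calculations.

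The proof in [3, 4] has three stages.

1. Richardson's theorem on involutions [8] is used to conjugate $y$ to an element of a standard parabolic subgroup $W_J$ that acts as $-1$ on the roots of $W_J$.
2. The factor $x$ is replaced by a shortest $W_J$-conjugate.
3. A second parabolic subgroup $W_K$ is shown to be finite, and both factors are multiplied by its longest element. The inversion sets of the new factors are then computed in the root system and shown to be disjoint.

We prove the following form of their theorem.

**Theorem.** *Let $X$ be the conjugacy class of a strongly real element of $W$. Among all pairs $(x,y)$ with $x^2=y^2=1$ and $xy\in X$, choose one that minimises $\ell(x)+2\ell(y)$. Then*

$$\ell(xy)=\ell(x)+\ell(y).$$

*In particular, $xy$ is an element of $X$ of excess zero.*

**What is new.** The existence statement is Hart and Rowley's. The new contribution is the extremal choice, which treats both factors at once, and the resulting proof. It needs no root system, inversion sets, longest elements or finiteness argument, and it does not invoke Richardson's theorem. It uses two textbook facts about reduced words. Both are proved in Section 3, so the only result assumed in the proof is the exchange condition.

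## 2. The proof

Call $s\in S$ a *descent* of $g\in W$ if $\ell(gs)<\ell(g)$. Equivalently, some reduced word for $g$ ends in $s$. The two facts are these.

**(A)** *If $z^2=1$ and $s$ is a descent of $z$, then $sz=zs$ or $\ell(szs)\le \ell(z)-2$.*

**(B)** *If $J\subseteq S$ contains no descent of $x$, then $\ell(xu)=\ell(x)+\ell(u)$ for all $u\in\langle J\rangle$.*

**Proof of the Theorem.** Call $(x',y')$ *admissible* if $x'^2=y'^2=1$ and $x'y'\in X$, and call $\ell(x')+2\ell(y')$ its *weight*. Let $(x,y)$ be admissible of least weight. For every $s\in S$ the pair $(sxs,sys)$ is admissible. If $s$ commutes with both $x$ and $y$, then $(xs,sy)$ is admissible too. Let $J$ be the set of descents of $y$.

*Step 1. Every $s\in J$ commutes with $y$.* Otherwise $\ell(sys)\le\ell(y)-2$ by (A). Since $\ell(sxs)\le\ell(x)+2$, the pair $(sxs,sys)$ has smaller weight, a contradiction.

*Step 2. No $s\in J$ is a descent of $x$.* Suppose that some $s\in J$ is. By Step 1, $s$ commutes with $y$. If it also commutes with $x$, then $(xs,sy)=(xs,ys)$ has smaller weight. If it does not, then $(sxs,sys)=(sxs,y)$ has smaller weight by (A). Both cases contradict minimality.

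*Step 3. We have $y\in\langle J\rangle$.* We may assume $y\neq1$. Let $y=s_1\cdots s_n$ be a reduced word. Its last letter $s_n$ lies in $J$, so by Step 1

$$y=s_n\,y\,s_n=s_ns_1\cdots s_{n-1}.$$

This word has $n$ letters, so it is again a reduced word for $y$. Repeating the rotation brings each letter to the end in turn. Hence every $s_i$ lies in $J$.

By Steps 2 and 3, we may apply (B) with $u=y$, which gives $\ell(xy)=\ell(x)+\ell(y)$. ∎

## 3. Proofs of the two standard facts

We use the exchange condition in the following form, which holds in every Coxeter system ([1, Ch. IV, §1.5]; see also [7, §5.8]).

> If $g=s_1\cdots s_n$ is a reduced word and $s\in S$ satisfies $\ell(gs)\le\ell(g)$, then deleting a suitable letter from $s_1\cdots s_n$ gives a word for $gs$.

**Proof of (A).** Some reduced word for $z$ ends in $s$. Since $z=z^{-1}$, reversing it gives a reduced word $z=s\,s_2\cdots s_n$. By the exchange condition, deleting one letter gives a word for $zs$. If it is the first letter, then $zs=s_2\cdots s_n=sz$. Otherwise the resulting word still begins with $s$, so $szs$ has a word with $n-2$ letters. ∎

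**Proof of (B).** Let $d$ be a shortest element of the coset $x\langle J\rangle$, and let $D$ be a reduced word for $d$. Let $u\in\langle J\rangle$, and write $u=t_1\cdots t_k$ with all $t_i\in J$ and $k$ least.

We claim that the word $Dt_1\cdots t_k$ is reduced. This is clear for $k=0$. For $k>0$, the word $Dt_1\cdots t_{k-1}$ is reduced by induction. If the claim fails, the exchange condition says that deleting one of its letters gives a word for $du$. Deleting some $t_i$ contradicts the minimality of $k$. Deleting a letter of $D$ turns $D$ into a word for an element of $d\langle J\rangle$ shorter than $d$, which is also impossible. This proves the claim, and so $\ell(du)=\ell(d)+\ell(u)$.

It remains to see that $x=d$. Apply the claim to $u=d^{-1}x$. If $u\ne1$, then $x$ has a reduced word ending in a letter of $J$, contrary to hypothesis. ∎

## 4. Remarks

**The proof is an algorithm.** Start from any factorisation $w=xy$ with $x^2=y^2=1$. As long as some descent $s$ of $y$ satisfies one of the conditions below, make the corresponding move.

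| Condition on $s$ | New pair |
|---|---|
| $sy\ne ys$ | $(sxs,\ sys)$ |
| $sy=ys$, $sx\ne xs$, and $s$ is a descent of $x$ | $(sxs,\ y)$ |
| $sy=ys$, $sx=xs$, and $s$ is a descent of $x$ | $(xs,\ sy)$ |

Each move lowers the weight by at least $2$ and does not increase the sum of the two lengths. When no move applies, the statements of Steps 1 and 2 hold, and the rest of the proof uses nothing else about the pair. So, in terms of the initial pair, at most $\tfrac12\ell(x)+\ell(y)$ moves produce a conjugate $w_*$ of $w$ with $e(w_*)=0$ and $\ell(w_*)\le\ell(x)+\ell(y)$.

**Sources of the ideas.** Fact (A) is a special case of [7, §5.8, Exercise 3], and it is also used in [3]. Fact (B) is the basic property of minimal coset representatives [7, §§1.10, 5.12]. Shortening a single involution by means of (A) is classical, and Steps 1 and 3 prove directly what is needed in place of Richardson's theorem. Step 2 is a one-generator version of two ideas of Hart and Rowley: shortening $x$ by conjugation in $W_J$ [3], and moving a commuting involution from one factor to the other [4]. Since $y$ is minimised together with $x$, a single generator already yields a contradiction. This is why the third stage of their proof is no longer needed.
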